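\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\prym}{Prym}
\DeclareMathOperator{\nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Relative Prym varieties are irreducible symplectic]{Relative Prym varieties are always irreducible symplectic}
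\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the relative Prym variety of a K3 surface with an anti-symplectic involution and an ample linear system on the quotient is always an irreducible symplectic variety. This removes all five conditions, and the genericity assumption, from a theorem of Brakkee, Camere, Grossi, Pertusi, Sacc\`a and Viktorova. We also compute the fundamental group of the regular locus whenever the involution has fixed points or the surface is very general. It is an elementary abelian $2$-group, determined outside three exceptional families by the components of the branch curve, and it is often non-trivial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irreducible symplectic varieties}
Up to a finite quasi-\'etale cover, a complex projective klt variety with trivial canonical class splits into an abelian variety, strict Calabi--Yau varieties and irreducible symplectic varieties \cite{HP}. Examples of the last kind come from moduli of sheaves \cite{PR}, from finite quotients (see \cite{Car} and its references), and from compactified Lagrangian fibrations \cite{MT,ASF,BCG,Sac,LLX}.

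Irreducibility is a condition on all quasi-\'etale covers, and it is not a birational property: the Hilbert square of a K3 surface has it, while the symmetric square does not. It is usually verified by showing that the regular locus is simply connected. In this paper we separate these two questions for relative Prym varieties. We show that irreducibility always holds, and that simple connectedness often fails.

\subsection{Results on relative Prym varieties}
A \emph{Prym datum} $(S,i,C)$ consists of a complex K3 surface $S$, an anti-symplectic involution $i$ with quotient $f\colon S\to T$, and a smooth curve $C\subset T$ such that $D=f^*C$ is smooth and connected of genus at least $2$. Let $B\subset T$ be the branch curve. The Prym varieties of the members of $|C|$ with smooth preimage form a family $\cP_U\to U$ over an open subset $U\subset|C|$. A polarization $H$ of $S$ gives a compactification $\cP_H\to|C|$ by $H$-semistable sheaves. When $D$ is ample one can take $H=D$, and the resulting \emph{relative Prym variety} $\cP_D$ is a symplectic variety.

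The construction is due to Markushevich--Tikhomirov \cite{MT}. It was studied for Enriques surfaces by Arbarello--Sacc\`a--Ferretti \cite{ASF}, and for further del Pezzo surfaces in \cite{Mat,SS}. The most general result on its irreducibility that we know of is due to Brakkee, Camere, Grossi, Pertusi, Sacc\`a and Viktorova \cite[Theorem 1.4]{BCG}. It states that $\cP_D$ is irreducible symplectic if $(S,i)$ is \emph{very general}, meaning that $i$ acts trivially on $\Pic(S)$, and five conditions hold: $C$ and $D$ are very ample; $C.B>2$; $(C^2,C.B)\neq(4,4)$; $|C|$ is $2$-connected; and $C$ is not hyperelliptic if $B^2\le0$. None of these assumptions is needed.

\begin{theorem}\label{thm_isv}
Let $(S,i,C)$ be any Prym datum.
\begin{enumerate}
\item If $D$ is ample, so that $\cP_D$ is defined, then $\cP_D$ is an irreducible symplectic variety of dimension $2(g(D)-g(C))$.
\item Whether or not $D$ is ample, $\cP_U\to U$ extends to a Lagrangian fibration over $|C|$ of a $\Q$-factorial terminal irreducible symplectic variety. In particular every $\cP_H$ is birational to such a variety.
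\end{enumerate}
\end{theorem}

The proof, in Section \ref{sec_sv}, has two ingredients. First, the zero section extends over all of $|C|$ inside the regular locus. Second, a symplectic variety with a Lagrangian fibration over $\p^n$ and such a section is irreducible (Proposition \ref{prop_criterion}). The idea of applying the decomposition theorem to a Lagrangian fibration comes from Liu--Liu--Xu \cite[Section 3.2]{LLX}. Their criterion asks for a non-isotrivial fibration whose very general fibre is simple. Ours uses the base instead.

Our second theorem computes $\pi_1((\cP_D)_\reg)$, and hence all quasi-\'etale covers of $\cP_D$. Call a Prym datum \emph{exceptional} in the following cases, where $\cP_D$ has dimension $4$, $6$ and $8$ respectively:
\begin{enumerate}[(E1)]
\item $T$ is a del Pezzo surface of degree $2$, $C\sim-K_T$, and $B$ is the pullback of a smooth conic under the anticanonical map $T\to\p^2$;
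\item $T$ is a del Pezzo surface of degree $1$ and $C\sim-2K_T$;
\item $T$ is an Enriques surface and $C\sim2C'$ with $C'$ ample and $(C')^2=2$.
\end{enumerate}

\begin{theorem}\label{thm_pi1}
Let $(S,i,C)$ be a Prym datum with $D$ ample. Let $B_1,\dots,B_k$ be the components of $B$, and put $G=\pi_1((\cP_D)_\reg)$.
\begin{enumerate}
\item If the datum is exceptional, then $G\cong\Z/2\Z$.
\item If it is not exceptional and $k\ge1$, then
\[
G\cong\begin{cases}(\Z/2\Z)^{k-1}&\text{if every $C.B_j$ is even,}\\ (\Z/2\Z)^{k-2}&\text{otherwise.}\end{cases}
\]
\item If it is not exceptional and $k=0$, then $G$ is trivial, provided that $(S,i)$ is very general or $C^2\ge8$.
\end{enumerate}
\end{theorem}

Part (3) extends \cite[Theorem 7.1]{ASF}. The only data for which we do not determine $G$ are those with $C^2\le6$ on Enriques surfaces that are not very general. Theorem \ref{thm_isv} does apply to them.

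Part (2) corrects \cite[Theorem 4.1]{BCG}, which asserts that $G$ is trivial for all sufficiently positive $C$; see Remark \ref{rmk_correction}. (All references to \cite{BCG} are to the arXiv version of April 2024.) So Theorem \ref{thm_isv} cannot be proved through simple connectedness, even for very positive $C$.

Theorem \ref{thm_pi1} is proved in Section \ref{sec_pi1}, using two results on the linear system $|C|$ established in Sections \ref{sec_nonintegral} and \ref{sec_tangent}. Section \ref{sec_examples} contains examples.

\section{Preliminaries}\label{sec_prelim}

\subsection{Anti-symplectic involutions and linear systems}
Fix a Prym datum. The fixed locus of $i$ is a disjoint union $R=R_1\sqcup\dots\sqcup R_k$ of smooth curves, with $f(R_j)=B_j$ and $B\sim-2K_T$. The surface $T$ is smooth; it is rational if $k\geq1$ and Enriques if $k=0$ \cite{Nik}. Put
\[
g=g(C),\qquad \theta=\omega_T^{-1}|_C,\qquad m=\deg\theta=\tfrac12C.B,\qquad n=g-1+m .
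\]
Then $g(D)=2g-1+m$, so $n=g(D)-g\ge1$. Since $D$ is connected, $h^0(\theta^{-1})=0$. As $H^1(\cO_T)=0$, the system $|C|$ cuts out on $C$ the complete system $|\omega_C\otimes\theta|$, and $|C|\cong\p^n$.

Via $f^*$ we identify $|C|$ with a connected component of the fixed locus of $i$ on $|D|$. We write $C_t$ and $D_t=f^*C_t$ for the curves given by $t\in|C|$. Our statements depend only on $|C|$, so we may take $C$ general in it.

By Saint-Donat \cite[Theorem 3.1 and Lemma 3.7]{SD}, $|D|$ has no base points, and
\begin{equation}\label{eq_2conn}
D_1.D_2\ge2\quad\text{whenever $D\sim D_1+D_2$ with $D_1,D_2$ effective and non-zero.}
\end{equation}
The anti-invariant sections of $f^*\cO_T(C)$ vanish on $R$. Hence $|C|$ has no base points on $B$. We will also need the cases of equality in \eqref{eq_2conn}.

\begin{lemma}\label{lem_equality}
Suppose that $D$ is ample and that $D_1.D_2=2$ in \eqref{eq_2conn}. Then the unordered pair of classes of $D_1$ and $D_2$ is uniquely determined by $D$, and one of the following holds.
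\begin{enumerate}[(I)]
\item One of the $|D_j|$ is an elliptic pencil $|E|$, with $E.D=2$ and $i^*E\sim E$.
\item We have $D_2\sim i^*D_1$ and $D^2\le8$. The general member of $|D_1|$ is irreducible, and a sum $D_1'+D_2'$ with $D_j'\in|D_j|$ determines the pair $\{D_1',D_2'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The even number $D_j^2=D.D_j-2$ is at least $-1$, hence non-negative, and $D^2\ge4$. Recall that no class of square $-2$ is orthogonal to an ample class.

Suppose $D_1^2=0$. Then $D.D_1=2$ and $h^0(D_1)\ge2$. Every moving linear system has degree at least $2$ on the non-rational curve $D$. So $|D_1|$ has no fixed part and is an elliptic pencil $|E|$. If $|E'|$ is another elliptic pencil with $E'.D=2$, then $(E-E')^2\le-4$, so $E.E'\ge2$. Thus $16=(D.(E+E'))^2\ge D^2(E+E')^2\ge16$, and the Hodge index theorem gives $D\sim E+E'$.

Suppose instead $D_1^2,D_2^2\ge2$. The Hodge index theorem gives $D_1\sim D_2$ and $D_1^2=2$. No elliptic pencil has $E.D=2$, since $D_1-2E$ would have square $-2$ and be orthogonal to $D$. So $|D_1|$ is base point free and defines a double cover $S\to\p^2$ \cite{SD}.

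This proves uniqueness, so $i^*$ preserves the pair of classes. If (I) fails, the members of $|D_1|$ and $|D_2|$ are either the pullbacks of the two rulings under a double cover $S\to\p^1\times\p^1$, with $i$ exchanging the rulings, or the pullbacks of lines under $S\to\p^2$. In both cases (II) holds.
\end{proof}

\subsection{Construction of the relative Prym variety}
The Prym variety $P=\prym(D/C)$ is the image of $1-i^*\colon J(D)\to J(D)$. It has dimension $n$, and it equals $\ker(\nm\colon J(D)\to J(C))$ if the cover is ramified \cite{Mum}.

Let $H$ be ample. In the moduli space of $H$-semistable sheaves with Mukai vector $(0,D,1-g(D))$, let $M_H$ be the irreducible component containing the Jacobians of the smooth members of $|D|$. It is a projective symplectic variety \cite[Proposition 3.5]{BCG}, with a support morphism to $|D|$.

The regular locus of $M_H$ is its stable locus $M_H^s$. Indeed, the moduli space is analytically locally an affine Nakajima quiver variety, with stable sheaves corresponding to simple representations \cite[Theorem 1.1]{AS}. When simple representations exist, they form exactly the smooth locus of such a variety \cite[Theorem 3.2]{LeB}; see also \cite{BS}.

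The formula
\[
\tau(F)=i^*\mathcal{E}xt^1_S(F,\cO_S(-D))
\]
defines an involution on flat families of pure one-dimensional sheaves. It sends a line bundle $L$ on $D_t$ to $i^*L^{-1}$. It induces a birational symplectic involution of $M_H$, which is regular if $H=D$; see \cite[Section 3]{ASF} and \cite[Section 2.2.2]{BCG}. None of these facts requires $(S,i)$ to be very general.

By definition, $\eta\colon\cP_H\to|C|$ is the normalization of the closure of $\cP_U$ in $M_H$. For $H=D$ this closure is an irreducible component $Z$ of the fixed locus of $\tau$. The set $\cP^s=Z\cap M_D^s$ is smooth, and we regard it as an open subset of $\cP_D$.

\begin{lemma}\label{lem_stable}
\begin{enumerate}
\item Let $D$ be ample. A line bundle $L$ of degree $0$ on $D_t$ is $D$-stable if and only if $2\deg(L|_{D_1})+D_1.D_2>0$ for every decomposition $D_t=D_1+D_2$ into non-zero effective divisors. In particular, line bundles of multidegree $0$ are stable, and $t\mapsto\cO_{D_t}$ is a section $|C|\to\cP^s$ of $\eta$.
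\item For any Prym datum there is an ample $H$ such that every $\cO_{D_t}$ is $H$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
The proper pure one-dimensional quotients of $L$ are the sheaves $L|_{D_1}$. So $L$ is $H$-stable exactly when all the numbers
\[
\chi(L|_{D_1})\,(H.D)-\chi(L)\,(H.D_1)
\]
are positive. Here $\chi(L|_{D_1})=\deg(L|_{D_1})-D_1^2/2$ and $\chi(L)=-D^2/2$. For $H=D$ the expression equals $\frac12D^2\,(2\deg(L|_{D_1})+D_1.D_2)$. Together with \eqref{eq_2conn} this proves (1). Only finitely many classes $D_1$ occur and $D$ is nef, so (2) holds for $H=aD+H_0$ with $H_0$ ample and $a\gg0$.
\end{proof}

\section{Symplectic varieties}\label{sec_sv}

\subsection{Singular symplectic varieties}
A normal variety $X$ is \emph{symplectic} if $X_\reg$ carries a holomorphic symplectic form $\sigma$ which extends holomorphically to a resolution. It then has canonical singularities and trivial canonical bundle. A projective symplectic variety is \emph{irreducible symplectic} if, for every finite quasi-\'etale $X'\to X$, the pullback of $\sigma$ generates the algebra of reflexive forms on $X'$. A \emph{Lagrangian fibration} is a proper surjection onto a normal variety with connected fibres and Lagrangian general fibre.

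\begin{proposition}[\cite{BCG}]\label{prop_sympl}
If $D$ is ample, then $\cP_D$ is a projective symplectic variety of dimension $2n$, the map $\eta$ is a Lagrangian fibration, and $\cP_D\setminus\cP^s$ has codimension at least $2$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.10]{BCG}, if a component of the fixed locus of a symplectic automorphism of finite order meets the regular locus, then its normalization is symplectic. The general fibre of $\eta$ is an $n$-dimensional subvariety of a Lagrangian Jacobian in $M_D$.

For the last claim, recall that the singular stratification of $M_D$ has smooth symplectic strata \cite{Kal}. Hamiltonian vector fields of local $\tau$-invariant functions preserve $Z$, and they span the tangent spaces of the fixed locus of $\tau$ in each stratum. Hence $Z$ is a union of connected components of these fixed loci. These are symplectic, so of even dimension.
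\end{proof}

We will use three further results.

\begin{theorem}[{\cite[Theorem 1.5]{HP}}]\label{thm_HP}
A projective klt variety with trivial canonical class has a finite quasi-\'etale cover which is a product of an abelian variety, strict Calabi--Yau varieties and irreducible symplectic varieties.
\end{theorem}

\begin{lemma}[{\cite[Lemma 1.5]{Nori}}]\label{lem_Nori}
Let $V\to W$ be a dominant morphism of smooth connected varieties with connected general fibre $F$. Suppose that, outside a subset of codimension at least $2$ in $W$, each fibre contains a point where the morphism is smooth. Then $\pi_1(F)\to\pi_1(V)\to\pi_1(W)\to1$ is exact.
\end{lemma}

\begin{theorem}[{Sacc\`a \cite{Sac}, in the form \cite[Theorem 3.1]{LLX}}]\label{thm_Sacca}
Let $X_0$ be a smooth quasi-projective symplectic variety whose symplectic form extends holomorphically to a smooth compactification. Let $X_0\to W$ be a surjection onto a normal projective variety, with connected and projective general fibre. Then $X_0$ is an open subset of a $\Q$-factorial terminal projective symplectic variety $X$, and the morphism extends to $X\to W$ with connected fibres.
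\end{theorem}

\subsection{A criterion for irreducibility and proof of Theorem \ref{thm_isv}}

\begin{proposition}\label{prop_criterion}
Let $X$ be a projective symplectic variety and $\eta\colon X\to\p^n$ a Lagrangian fibration, with $n\geq1$. Suppose that, outside a subset of codimension at least $2$ in $\p^n$, each fibre contains a point where $\eta$ is smooth. Then $X$ is irreducible symplectic. In particular this holds if $\eta$ has a section with image in $X_\reg$.
\end{proposition}

\begin{proof}
Let $X'\to X$ be finite and quasi-\'etale, and let $Y\to X'$ be a cover as in Theorem \ref{thm_HP}. Reflexive forms on $X'$ inject into those on $Y$. So it suffices to prove that $Y$ is irreducible symplectic. The pullback $\sigma_Y$ of $\sigma$ is non-degenerate on $Y_\reg$.

Let $F$ be a general fibre of $X_\reg\to\p^n$. It is connected, and $\pi_1(F)\to\pi_1(X_\reg)$ is onto by Lemma \ref{lem_Nori}. By purity $Y\to X$ is \'etale over $X_\reg$, so the preimage of $F$ in $Y$ is connected. Thus $\eta_Y\colon Y\to\p^n$ has connected fibres. In other words, it is the natural map to $\operatorname{Proj}\bigoplus_aH^0(Y,L^a)$, where $L=\eta_Y^*\cO(1)$.

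Suppose $Y=Y_1\times Y_2$, where both factors have positive dimension and $Y_2$ is strict Calabi--Yau or irreducible symplectic. Then $Y_2$ has no reflexive $1$-forms and $H^1(\cO_{Y_2})=0$. Hence $L=L_1\boxtimes L_2$ with $L_j$ globally generated, and $\sigma_Y$ is the sum of the pullbacks of symplectic forms on $Y_1$ and $Y_2$. By the K\"unneth formula, $\eta_Y$ is the product of the fibrations $Y_j\to W_j$ defined by the $L_j$. As $\p^n$ is not a non-trivial product, some $W_j$ is a point. The fibres of $\eta_Y$ are then unions of copies of $Y_j$, on which $\sigma_Y$ is non-zero. This contradicts the Lagrangian condition.

So $Y$ has a single factor. It is not abelian, because the fibration defined by a globally generated line bundle on an abelian variety has an abelian base. A strict Calabi--Yau variety of dimension at least $3$ has no $2$-form, and one of dimension $2$ is irreducible symplectic. Hence $Y$ is irreducible symplectic.
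\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_isv}]
Part (1) follows from Lemma \ref{lem_stable}(1) and Propositions \ref{prop_sympl} and \ref{prop_criterion}.

For (2), take $H$ as in Lemma \ref{lem_stable}(2). The sheaves $F\in M_H^s$ with $\tau(F)$ stable form an open set on which $\tau$ is a regular symplectic involution. Its fixed locus is smooth and symplectic, and it contains every $\cO_{D_t}$. Let $X_0$ be the connected component containing these sheaves. It maps to $|C|$ with a section. Its part over $U$ is irreducible and contains $\cP_U$ as an open and closed subset, so it equals $\cP_U$.

Some smooth compactification of $X_0$ maps to a resolution of $M_H$, and the symplectic form extends to it by pullback. Theorem \ref{thm_Sacca} gives a $\Q$-factorial terminal symplectic compactification $X\to|C|$ of $X_0$. Proposition \ref{prop_criterion} applies to it.
\end{proof}

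\section{The fundamental group}\label{sec_pi1}

From now on $D$ is ample. By Proposition \ref{prop_sympl} we have $G=\pi_1(\cP^s)$.

\subsection{First reduction step}
As in \cite{MT,ASF,BCG}, we start from a smooth fibre. By Lemmas \ref{lem_stable} and \ref{lem_Nori}, the lattice
\[
\Lambda=\pi_1(P)=\ker\bigl(1+i_*\colon H_1(D,\Z)\to H_1(D,\Z)\bigr)
\]
surjects onto $G$. So $G=H_1(\cP^s,\Z)$ is abelian, and we write it additively. Put $\Lambda'=(1-i_*)H_1(D,\Z)$, which contains $2\Lambda$, and let $G'\subset G$ be its image. We prove the following in Section \ref{sec_nonintegral}.

\begin{proposition}\label{prop_Gprime}
If $B\ne\emptyset$, then $G'=0$. If $B=\emptyset$, and $(S,i)$ is very general or $C^2\ge8$, then $G'=0$ except in case \textup{(E3)}, where $|G'|\le2$.
\end{proposition}

Next we describe $\Lambda/\Lambda'$, following \cite{Mum}. The characters of finite order of $\Lambda$ are the torsion points of $P^\vee=J(D)/f^*J(C)$. The transpose of $1-i^*\colon J(D)\to P$ is the map $P^\vee\to J(D)$, $N\mapsto N\otimes i^*N^{-1}$. So the character group of $\Lambda/\Lambda'$ is
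\[
\cK=J(D)^{i}/f^*J(C).
\]
If $B=\emptyset$, invariant line bundles descend to $C$. Then $\cK=0$ and $G=G'$.

Suppose $B\neq\emptyset$, and let $\Sigma=D\cap R$, a set of $2m$ points. A linearization of $N\in J(D)^i$ acts by $-1$ on the fibres over a subset $I\subset\Sigma$, and the other linearization gives $\Sigma\setminus I$. The bundle $N(-I)$ descends, so $|I|$ is even, and $N$ itself descends exactly when $I\in\{\emptyset,\Sigma\}$. The subset $\{x_1,y_1,\dots,x_d,y_d\}$ arises from $\cO_D(\sum(x_j-y_j))$. Therefore
\[
\cK=\{I\subset\Sigma : |I|\text{ even}\}/(I\sim\Sigma\setminus I),
\]
compatibly with the monodromy action of $\pi_1(U)$.

Let $\cK^{\inv}$ be the subgroup of monodromy invariants. Let $\cK_0\subset\cK^\inv$ consist of the classes of those $I$ that are unions of some of the sets $\Sigma_j=D\cap R_j$. Since $|\Sigma_j|=C.B_j>0$, the group $\cK_0$ is the one displayed in Theorem \ref{thm_pi1}(2). We prove the following in Section \ref{sec_tangent}.

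\begin{proposition}\label{prop_monodromy}
Suppose $B\ne\emptyset$. If the datum is not exceptional, then $\cK^\inv=\cK_0$. In cases \textup{(E1)} and \textup{(E2)} we have $|\cK^\inv|\le2$.
\end{proposition}

These propositions bound $G$ from above. We now construct covers attaining the bounds.

\subsection{Covers from components of the branch curve}

\begin{proposition}\label{prop_covers}
Every character of $\Lambda$ belonging to $\cK_0$ factors through $G$.
\end{proposition}

\begin{proof}
Let $R'$ be a union of components of $R$ with $R'.D=2d$, and write $I=D\cap R'=\{x_1,y_1,\dots,x_d,y_d\}$. It suffices to find a line bundle on $\cP^s$ with trivial square whose restriction to $P$ is the class of $I$ in $\cK\subset P^\vee$.

Let $\mathfrak P\to\cP^s$ be the restriction of the moduli stack of stable sheaves. It is a $\mathbb G_m$-gerbe, and the line bundles on $\cP^s$ are the line bundles of weight $0$ on $\mathfrak P$. Let $\cF$ be the universal sheaf on $S\times\mathfrak P$, let $p$ be the second projection, and put $\cH=\eta^*\cO(1)$. Tensor products and duals below are derived. For $u$ in the Grothendieck group of $S$ set
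\[
\lambda(u)=\det Rp_*(\cF\otimes u).
\]
The Fitting support of $\cF$ is the pullback of the universal curve. So $\det\cF\cong\cO_S(D)\boxtimes\cH$, and $\lambda(\cO_x)\cong\cH$ for every $x\in S$. The complex $Rp_*(\cF\otimes\cO_{R'})$ has rank $2d$, so $\delta=\lambda(\cO_{R'})$ has weight $2d$.

The families $\cF$ and $\tau\cF=i^*\cF^\vee(-D)[1]$ have isomorphic simple fibres. Hence $\cF\cong\tau\cF\otimes p^*\cN$ for a line bundle $\cN$ of weight $2$. Since $i^*\cO_{R'}\cong\cO_{R'}\cong\cO_{R'}(R')^\vee[1]$, Serre duality gives
\[
Rp_*(\tau\cF\otimes\cO_{R'})\cong Rp_*\bigl((\cF\otimes\cO_{R'}(R'+D))^\vee\bigr)[2]\cong\bigl(Rp_*(\cF\otimes\cO_{R'}(R'+D))\bigr)^\vee .
\]
The classes of $\cO_{R'}(R'+D)$ and $\cO_{R'}$ differ by a combination of points. Taking determinants, we get $\delta\cong\delta^{-1}\otimes\cN^{2d}\otimes\cH^c$ for some $c\in\Z$.

Thus $\delta\otimes\cN^{-d}$ is a line bundle on $\cP^s$ with square $\cH^c$. Restricting to the zero section shows that $c$ is even. Then $\cL=\delta\otimes\cN^{-d}\otimes\cH^{-c/2}$ has trivial square.

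To compute $\cL|_P$, lift $P$ to $\mathfrak P$ using a Poincar\'e bundle $\cQ$ on $D\times P$. Then $\cQ\otimes i^*\cQ\cong p^*\cN$, so $\cQ_x^{2}\cong\cN|_P$ for $x\in\Sigma$. Moreover $\delta|_P\cong\bigotimes_{x\in I}\cQ_x$. Hence $\cL|_P\cong\bigotimes_j\cQ_{x_j}\otimes\cQ_{y_j}^{-1}$. By autoduality of the Jacobian, this is the image of $\cO_D(\sum(x_j-y_j))$ in $P^\vee$.
\end{proof}

\subsection{Covers in the exceptional cases}
Here we use an auxiliary symplectic involution of $S$, as is done for hyperelliptic systems in \cite[Section 6]{ASF}.

\begin{proposition}\label{prop_exceptional}
If the datum is exceptional, then $G\ne0$.
\end{proposition}

\begin{proof}
We first write down equations for $S$.

In case (E1), $S$ is given by $w^2=\Phi_4(x_0,x_1,x_2)$, $z^2=\Phi_2(x_0,x_1,x_2)$, and $i$ changes the sign of $z$. The system $|C|$ consists of the linear forms in the $x_j$.

In case (E2), $T$ is a sextic $w^2=\Phi(x_0,x_1,y)$ in $\p(1,1,2,3)$. As $B$ is smooth, we may assume $B=\{y=0\}$. So $S$ is the double plane $w^2=\Phi(x_0,x_1,z^2)$, the involution changes the sign of $z$, and $|C|$ is spanned by $x_0^2,x_0x_1,x_1^2,z^2$.

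In case (E3), every class of square $2$ in the positive cone of an Enriques surface has intersection $1$ with some effective isotropic class. So $C'\sim e_1+e_2$ with $e_j^2=0$ and $C'.e_j=1$. By ampleness the $e_j$ are integral, hence half-fibres with $e_1.e_2=1$. Horikawa's representation \cite[VIII.18]{BHPV} shows that $|f^*C'|$ presents $S$ as a double cover $w^2=\Phi(x,y)$ of $\p^1\times\p^1$, with $i(x,y,w)=(-x,-y,-w)$. The system $|C|$ is spanned by $1,x^2,xy,y^2,x^2y^2$.

In each case $|C|$ is base point free, and $h\colon w\mapsto-w$ is an anti-symplectic involution which commutes with $i$ and preserves every $D_t$. The involution $\kappa=hi$ is symplectic. So it has finitely many fixed points, and we may assume that it acts freely on $D$. The curve $\bar D=D/h$ is rational in cases (E1) and (E2). In case (E3) it has genus one and $i$ acts freely on it.

Thus $i$ acts trivially on $H^1(\cO_{\bar D})$. Consequently $h^*=-1$ and $\kappa^*=1$ on $P$. The same holds for general $D_t$, so $\kappa^*F\cong F$ for every $F\in\cP^s$. Such an $F$ is simple, so it has exactly two $\kappa$-linearizations, and each is preserved by the automorphisms of $F$. These linearizations form an \'etale double cover of $\cP^s$. We show that it is connected over $P$.

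Let $q\colon D\to D'=D/\kappa$ be the quotient, and write $\ker(q^*\colon J(D')\to J(D))=\{0,\epsilon\}$. Over $P$ our cover is $(q^*)^{-1}(P)\to P$. The double cover $u\colon D'\to\bar C=D/\langle h,i\rangle$ is ramified, because $h$ has fixed points on $D$. So $P'=\ker\nm_u$ is connected. Comparing tangent spaces gives $q^*P'=P$, and it remains to see that $\epsilon\in P'$.

This is clear if $\bar C$ is rational. In case (E3), $D\to D'$ is the pullback of the \'etale cover $\bar D\to\bar C$. So $\epsilon=u^*\bar\epsilon$ with $2\bar\epsilon=0$, and $\nm_u\epsilon=2\bar\epsilon=0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm_pi1}]
If $B=\emptyset$, then $G=G'$, and we conclude by Propositions \ref{prop_Gprime} and \ref{prop_exceptional}.

Let $B\neq\emptyset$. A character of $G$ gives a monodromy invariant character of $\Lambda$, which is trivial on $\Lambda'$ by Proposition \ref{prop_Gprime}. With Proposition \ref{prop_covers} we get
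\[
\cK_0\subset\operatorname{Hom}(G,\mathbb C^*)\subset\cK^\inv .
\]
Now apply Propositions \ref{prop_monodromy} and \ref{prop_exceptional}.
\end{proof}

\section{Curves with non-integral preimage}\label{sec_nonintegral}

In this section we prove Proposition \ref{prop_Gprime}. Curves with non-integral preimage may form a divisor in $|C|$. We control their contribution by applying the Abel--Prym map to a general pencil $\ell\subset|C|$, which we may assume contains $C$.

\begin{lemma}\label{lem_pencil}
The base scheme of $\{D_t\}_{t\in\ell}$ is finite and reduced. Every component of every $D_t$, $t\in\ell$, contains a base point, and every such $D_t$ is reduced.
\end{lemma}

\begin{proof}
The system $|C|$ has no base points on $B$. So for the first claim it suffices to show that the base divisor of $|\omega_C\otimes\theta|$ is reduced. If it contains $2x$, then $h^0(\theta^{-1}(2x))=2$ by Riemann--Roch, so $m\le1$. The case $m=1$ would force $g=g(D)=0$.

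If $m=0$, then $g\ge2$, and $\theta^{-1}(2x)\cong\cO(x+y)$ is the unique $g^1_2$. So $\theta\cong\cO(x-y)$. Since $\theta$ has order $2$, we get $x\neq y$ and $2x\sim2y$. Then $\cO(2x)$ is also the $g^1_2$ and $\theta$ is trivial, a contradiction.

It follows that every $D_t$ in the pencil is smooth at the base points. By ampleness each of its components meets the other members, hence contains a base point.
\end{proof}

\subsection{Loops around singular members}
Let $\widetilde S\to\ell$ be the blow-up of the base points. It is a smooth simply connected surface with fibres $D_t$, and $i$ acts on it fibrewise. Each base point $b$ gives a section, again called $b$. Let $V_{t,b}$ be the component of $D_t$ through $b$.

Fix $t\in\ell\setminus U$ and a small disc $\Delta\subset\ell$ centred at $t$. Let $L$ be a holomorphic line bundle on $\widetilde S_\Delta$ whose restrictions to the smooth fibres lie in their Prym varieties. It defines a section of $\cP^s$ over $\Delta\setminus\{t\}$. Let $\rho(L)\in G$ be the class of the image of a positively oriented circle. It has three properties.
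\begin{enumerate}[(a)]
\item $\rho(L)=0$ if $L|_{D_t}$ is stable, because the section then extends to $\Delta\to\cP^s$.
\item $\rho(L\otimes L')=\rho(L)+\rho(L')$. Indeed, sections $s,s'$ of a bundle of tori over a circle satisfy $[s+s']+[0]=[s]+[s']$ in first homology, and $\rho(\cO)=0$.
\item $\rho(L(V))=\rho(L)$ for every component $V$ of $D_t$.
\end{enumerate}
For a component $V$ of $D_t$, choose a section $x_V$ of $\widetilde S_\Delta\to\Delta$ meeting $V$. Put
\[
L_V=\cO(x_V-ix_V),\qquad\rho(V,V')=\rho(L_V\otimes L_{V'}^{-1}).
\]
Line bundles of multidegree $0$ are stable, so $\rho(V,V')$ does not depend on the chosen sections. In particular $\rho(V,iV)=\rho(L_V^2)$.

\begin{lemma}\label{lem_generators}
The group $G'$ is contained in the subgroup generated by the $\rho(V,V')$.
\end{lemma}

\begin{proof}
Let $\widetilde S_U$ be the union of the smooth fibres. Fix a base point $b$, and consider the Abel--Prym map
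\[
\widetilde S_U\to\cP^s,\qquad D_t\ni x\mapsto\cO_{D_t}(x-ix-b+ib).
\]
On $H_1(D,\Z)$ it induces $1-i_*$, so the image of $H_1(\widetilde S_U,\Z)$ contains $G'$. Since $H_1(\widetilde S,\Z)=0$, the group $H_1(\widetilde S_U,\Z)$ is generated by meridians of the components $V$ of the singular fibres $D_t$. Such a meridian maps to $\rho(V,V_{t,b})$.
\end{proof}

Call $D_t$ \emph{split} if none of its components is $i$-invariant. Define $\rho(V)=\rho(L_V)$ if $B\ne\emptyset$. If $B=\emptyset$ and $D_t$ has an invariant component $V_0$, define $\rho(V)=\rho(V,V_0)$. In both cases $\rho(V,V')=\rho(V)-\rho(V')$.

Call $V$ \emph{critical} if $L_V|_{D_t}$ is not stable. Stability depends only on the multidegree, and $L_{V_0}$ has multidegree $0$. So $\rho(V)=0$ unless $V$ is critical. By Lemma \ref{lem_stable} and \eqref{eq_2conn}, a critical $V$ gives a decomposition
\begin{equation}\label{eq_critical}
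D_t=D_1+D_2,\qquad D_1.D_2=2,\qquad iV\subset D_1,\qquad V\subset D_2 .
\end{equation}

\begin{proposition}\label{prop_vanishing}
If $B\ne\emptyset$, or if no member of $\ell$ is split, then all $\rho(V,V')$ vanish.
\end{proposition}

\begin{proof}
We may assume that a critical component exists, so Lemma \ref{lem_equality} applies.

\emph{Case \textup{(I)}.} Let $V\subset D_t$ be critical. In \eqref{eq_critical}, either $D_2$ or $iD_1$ belongs to $|E|$. So $V$ lies in a member of $|E|$ which is contained in $D_t$ and is not invariant. If $b\in V$ is a base point, this member is the unique $E_b\in|E|$ through $b$. Distinct members of $\ell$ have no common component, so $b$ determines $t$, and then $V=V_{t,b}$. Thus each base point lies on at most one critical component. By Lemma \ref{lem_pencil}, it suffices to prove that
\[
\rho_b=\sum_{t\in\ell\setminus U}\rho(V_{t,b})
\]
vanishes for every base point $b$.

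The circles around the points of $\ell\setminus U$ add up to zero in $H_1(\ell\cap U,\Z)$. If $B\ne\emptyset$, the section of $\cP^s$ over $\ell\cap U$ given by $\cO(b-ib)$ therefore shows that $\rho_b=0$.

If $B=\emptyset$, the section $\cO(b-ib-b_0+ib_0)$ shows that $\rho_b=\rho_{b_0}$ for any two base points. The pencil $|E|$ has an invariant member $f^*e$, with $e^2=0$ and $C.e=1$. Since $C$ is ample, $e$ is integral of arithmetic genus one, and $h^0(\cO_e(C))=1$. So $|C|$ has a base point on $e$; let $b_0$ lie over it. Then $E_{b_0}=f^*e$ is invariant. Hence no critical component contains $b_0$, and $\rho_{b_0}=0$.

\emph{Case \textup{(II)}.} Let $D_t$ have a critical component $V$. The pair $\{D_1,D_2\}$ in \eqref{eq_critical} is determined by $D_t$, so $i$ preserves it. As $D_1$ is not invariant, $D_2=iD_1$.

The image of $|D_1|\to|C|$, $A\mapsto A+iA$, is a proper subvariety, and the map is finite. So the reducible members of $|D_1|$ map to a set of codimension at least $2$, which $\ell$ avoids. Therefore $D_t=V+iV$ with $V.iV=2$. On $\widetilde S$ we have $V^2=-2$, so $L_V^2(V)$ has multidegree $0$. Hence $\rho(V,iV)=\rho(L_V^2(V))=0$.
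\end{proof}

\subsection{Split curves on Enriques covers}

\begin{proof}[Proof of Proposition \ref{prop_Gprime}]
By Lemma \ref{lem_generators} and Proposition \ref{prop_vanishing}, we may assume that $B=\emptyset$ and that some $D_t$ with $t\in\ell$ is split. Lifting a spanning tree of the dual graph of $C_t$, we write $D_t=A+iA$ with $A$ reduced and connected. Then $h^1(\cO_S(A))=0$, so
\[
\dim|A|=\tfrac12A^2+1,\qquad\text{while}\qquad n=\tfrac12C^2=\tfrac12(A^2+A.iA).
\]
The image $Q_A$ of the finite map $|A|\to|C|$, $A'\mapsto A'+iA'$, thus has codimension $\frac12A.iA-1$. It is a proper subvariety, only finitely many classes $A$ can occur, and the general line $\ell$ meets it. So $A.iA=4$.

The class $A-iA$ is orthogonal to $D$ and has square $2(C^2-8)$. By the Hodge index theorem $C^2\le8$, with equality exactly when $A\sim iA$. Under either hypothesis of the proposition we therefore have $A\sim iA$ and $C^2=8$. Then $A\sim f^*C'$ for some $C'$, and $C\sim f_*A\sim2C'$. This is case (E3).

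In case (E3) there are no critical components. Indeed, (II) of Lemma \ref{lem_equality} fails because $D^2=16$, and (I) fails because $4$ divides $D.f^*e$ for every divisor $e$. So only split members contribute to Lemma \ref{lem_generators}. They are general points of $Q_A$, where $A\sim f^*C'$. Hence they have the form $V+iV$ with $V\in|A|$ smooth and irreducible and $V.iV=4$. The bundle $L_V^4(V)$ has multidegree $0$, so $2\rho(V,iV)=0$.

Finally, the pairs $(x,A'+iA')$ with $x\in A'\in|A|$ form an irreducible divisor in the universal curve over $|C|$. Each $\rho(V,iV)$ is the image of a meridian of this divisor under the map $(x,t)\mapsto\cO_{D_t}(2x-2ix)$, which is defined for $t\in U$. So these elements all coincide, and $|G'|\le2$.
\end{proof}

\section{Curves tangent to the branch locus}\label{sec_tangent}

In this section $B\neq\emptyset$, and we prove Proposition \ref{prop_monodromy}. The main step is the following.

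\begin{lemma}\label{lem_even}
Suppose $m\ge2$. Let $W\subset|C|$ be a prime divisor whose general member meets $B$ with even multiplicity at every point of intersection. Then we are in case \textup{(E1)} or \textup{(E2)}.
\end{lemma}

\begin{proof}
Since $m\ge2$ and $g(D)\geq2$, we have $n\ge2$, and $|\omega_C\otimes\theta|$ has no base points. So $|C|$ defines a finite morphism $\varphi\colon T\to\p^n$. Let $\bar B=\varphi(B)$, and let $\Xi\subset\bar B$ be the finite set of its singular points and of the critical values of $\varphi|_B$. A hyperplane whose pullback to $B$ is not reduced either meets $\Xi$ or is tangent to $\bar B$. This leaves two possibilities for $W$.

First, $W$ may consist of the hyperplanes through a point $\xi\in\Xi$. A general one meets each component of $\bar B$, other than a line through $\xi$, transversely at some point outside $\Xi$. So $\bar B$ is a union of lines through $\xi$. Each $B_j$ maps to its image with degree $C.B_j$, which is even.

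Second, $W$ may be the dual variety of a component of $\bar B$ which is not a line. By biduality in characteristic zero \cite{Katz}, a general hyperplane in $W$ avoids $\Xi$, has contact of order $2$ at one point, and is transverse to $\bar B$ elsewhere. So $\bar B$ is a smooth conic, and $B\to\bar B$ has degree $m\geq2$.

In both cases, for general $C$, every non-empty fibre of $\varphi|_{C\cap B}$ has at least two points. If $x\ne y$ in $C$ have the same image, then $h^0(\theta^{-1}(x+y))\ne0$ by Riemann--Roch. Hence $m=2$ and $\theta\cong\cO(x+y)$. In particular $g\ge1$, so $x$ determines $y$. The four points of $C\cap B$ thus form two fibres of two points each.

It follows that $\bar B$ has degree $2$, that $|\theta|$ is a $g^1_2$, and that $\omega_C\otimes\theta\cong\theta^g$. So $\varphi$ maps $C$ two-to-one onto a rational normal curve. Therefore $\varphi$ has degree $2$ onto a non-degenerate surface $Y\subset\p^{g+1}$ of degree $g$. By del Pezzo's theorem \cite{EH}, $Y$ is $\p^2$, the Veronese surface, a smooth rational normal scroll, or the cone over a rational normal curve of degree $g\geq2$.

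As $Y$ is normal, $\varphi$ is the quotient by an involution. A general point of each component of $\bar B$ has two preimages in $B$, so $B=\varphi^*\bar B$. If $\bar B$ were a pair of lines through $\xi$, their preimages would meet and $B$ would be singular. So $\bar B$ is a smooth conic.

If $Y$ is smooth, the double cover formula gives $K_T\sim\varphi^*N$ for a divisor $N$. Then $\bar B$ is numerically equivalent to $-2N$. This excludes the Veronese surface, where two conics meet once, and the scrolls, where a smooth conic meets a ruling once. So $Y=\p^2$ and $-2K_T\sim B\sim2C$ with $C^2=2$. This is (E1).

If $Y$ is a cone, projection from the vertex maps the conic $\bar B$ onto a curve of degree $g\ge2$. So $g=2$ and $\bar B$ is a plane section. Then $-2K_T\sim B\sim C$ with $C^2=4$. This is (E2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_monodromy}]
As $|C|$ has no base points on $B$, the variety $\{(x,t):x\in B_j\cap C_t\}$ is a projective bundle over $B_j$. So it is irreducible, and the orbits of $\pi_1(U)$ on $\Sigma$ are the sets $\Sigma_j$.

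Suppose that the class of $I$ lies in $\cK^\inv\setminus\cK_0$. Then $I$ is not itself invariant, so some element of $\pi_1(U)$ exchanges $I$ and $\Sigma\setminus I$. In particular $m=|I|$ is even, and $m\geq2$. Since $\pi_1(U)$ is generated by meridians, a meridian around some prime divisor $W\subset|C|$ makes this exchange. All its cycles on $\Sigma$ have even length.

As $|C|$ is ample and base point free, its members containing a component of $B$ have codimension at least $2$. The cycle lengths are therefore the local intersection multiplicities of $B$ with a general member of $W$. By Lemma \ref{lem_even} the datum is exceptional.

In cases (E1) and (E2), the curve $B$ is connected, and $|C|$ maps it two-to-one onto a smooth conic. This double cover has a branch point $\xi$. A meridian around the hyperplanes through $\xi$ acts on the four points of $\Sigma$ as a transposition. The non-zero elements of $\cK$ are the three partitions of $\Sigma$ into two pairs, and a transposition fixes only one of them.
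\end{proof}

\section{Examples}\label{sec_examples}

\subsection{Del Pezzo surfaces}
If $T$ is a del Pezzo surface, then $B$ is connected. So for every smooth $B\in|-2K_T|$ and every ample $C$, the variety $\cP_D$ is irreducible symplectic, and its regular locus is simply connected outside cases (E1) and (E2).

Case (E1) is a specialization of the fourfold of \cite{MT} at which the fundamental group jumps. Case (E2) is the first member of the series $|-2aK_T|$ of \cite{SS}, and the only one left out of \cite[Proposition 7.10]{BCG}. It is an irreducible symplectic sixfold with $G\cong\Z/2\Z$.

\subsection{Disconnected branch curves}
Let $(r,a,\delta)$ be Nikulin's invariant of $(S,i)$, and suppose $B\ne\emptyset$. Then $k-1=(r-a)/2$, and this number takes every value from $0$ to $9$ \cite{Nik}. If $r>a$ and $C$ is a general member of twice a very ample class, Theorem \ref{thm_pi1} gives
\[
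G\cong(\Z/2\Z)^{(r-a)/2}.
\]
Thus relative Prym varieties have quasi-\'etale covers of degree up to $2^9$. By Theorem \ref{thm_isv}, all of these covers are again irreducible symplectic varieties.

For instance, the invariant $(2,0,0)$ gives the Hirzebruch surface $T=\mathbb F_4$. Here $B_1$ is the negative section and $B_2\sim3B_1+12\Gamma$, where $\Gamma$ is a ruling. Let $C\sim\alpha B_1+\beta\Gamma$ with $\beta>4\alpha>0$. Then $C.B_1=\beta-4\alpha$ and $C.B_2=3\beta$. So $G\cong\Z/2\Z$ if $\beta$ is even, and $G$ is trivial if $\beta$ is odd.

\begin{remark}\label{rmk_correction}
In the last example take $(S,i)$ very general and $C\sim3(B_1+6\Gamma)$. The five conditions of \cite[Theorem 1.4]{BCG} hold, and hence so do the hypotheses of \cite[Theorem 4.1]{BCG}. Yet $G\cong\Z/2\Z$, so the latter theorem fails when $B$ is disconnected.

The gap is in the proof of \cite[Proposition 4.9]{BCG}, where vanishing cycles on $C$ are moved off a fixed arc through the branch points. This may require crossing branch points, which changes the homology classes of their lifts to $D$. In fact, each generator of $\Lambda$ proposed there either lies in $\Lambda'$ or covers an arc joining two points of the same $B_j$, so all of them are annihilated by $\cK_0$. The conclusion of \cite[Theorem 1.4]{BCG} remains true, by Theorem \ref{thm_isv}.
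\end{remark}

\end{document}
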